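\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\ad}{a^\dagger}
\newcommand{\HV}{\widetilde{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
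\newcommand{\SP}[2]{\langle #1|#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A variational proof for the renormalized Nelson model]
{A Variational Proof of the Existence of Ground States in the Renormalized Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiroshima and Matte showed that the renormalized Nelson operator, with a Kato decomposable
potential and possibly massless bosons, has a unique and strictly positive ground state for every
coupling constant, provided that a binding condition and an infrared condition hold. We give a short
proof of this theorem. Completing a square in the soft boson modes yields a minimizing sequence with
bounded boson number. By the Gaussian logarithmic Sobolev inequality, the moduli of its elements cannot
converge weakly to zero. No approximating ground states, pull-through formula, decay estimates, or
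compactness criterion are needed. The same arguments prove existence in the non-Fock representation
and absence of ground states in the infrared singular Fock case.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{General introduction}

\noindent
In Nelson's model a Schr\"odinger particle is coupled linearly to a scalar Bose field. The ultraviolet
cutoff in this coupling can be removed at the price of one divergent constant \cite{Nelson}. For massless
bosons the bottom of the spectrum of the resulting operator is not isolated, and it is a delicate question
whether it is an eigenvalue. Hiroshima and Matte \cite{HM} answered this question for all values of the
coupling constant. Our aim is to reach their answer by the direct method of the calculus of variations.

We work under exactly the hypotheses of \cite{HM}. The following data are fixed throughout:
\begin{enumerate}
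\item[$\bullet$] a Kato decomposable potential $V=V_+-V_-$ on $\RR^3$. Thus $V_-\ge0$ belongs to the
Kato class and $V_+\ge0$ to the local Kato class. In particular, $V_+$ is locally integrable and $V_-$ is
infinitesimally form bounded relative to the Laplacian \cite{AS}.
\item[$\bullet$] a boson mass $\mu\ge0$, with $\omega(k):=(k^2+\mu^2)^{1/2}$ for $k\in\RR^3$.
\item[$\bullet$] an even measurable function $\eta:\RR^3\to[0,1]$ and a coupling constant $g\in\RR$.
\end{enumerate}
We abbreviate
\[
v:=g\eta\,\omega^{-1/2},\qquad \beta:=\frac{v}{\omega+k^2/2},\qquad e_x(k):=e^{-ik\cdot x},
\]
and write $f_{K,L}:=1_{\{K<|k|\le L\}}f$ for any function $f$ of $k$. Let $\sF$ be the bosonic Fock space
over $L^2(\RR^3)$. The \emph{renormalized Nelson operator} $H$ in $L^2(\RR^3,\sF)$ is the resolvent limit,
as $\Lambda\to\infty$, of
\begin{equation}\label{HLambda}
H_\Lambda:=-\tfrac12\Delta+V+\dG(\omega)+\vp(e_xv_{0,\Lambda})+\int_{|k|\le\Lambda}v\beta\,\dd k.
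\end{equation}
The notation and the construction of $H$ are recalled in Section~\ref{secdefs}.

\subsection{Description of Results}

\noindent
Three more definitions enter the statements:
\begin{enumerate}
\item[$\bullet$] $E:=\inf\sigma(H)$.
\item[$\bullet$] $\Sigma_R$ is the infimum of the quadratic form of $H$ over all normalized vectors in its form
domain that vanish for $|x|\le R$. The localization threshold is the increasing limit
$\Sigma:=\lim_{R\to\infty}\Sigma_R$.
\item[$\bullet$] Positivity and the modulus $|\Psi|$ refer to the Schr\"odinger representation
$\sF=L^2(\cQ,\nu)$, in which $\Psi\in L^2(\RR^3,\sF)$ is a function on $\RR^3\times\cQ$.
\end{enumerate}
The main result is \cite[Thm.~1.4]{HM}:

\begin{thm}[Ground States in the Fock Representation]\label{thmFock}
Suppose that $\Sigma>E$ and $\omega^{-3}\eta^2\in L^1_{\mathrm{loc}}(\RR^3)$. Then $E$ is a simple
eigenvalue of $H$. The eigenvector can be chosen as a continuous map $\Phi:\RR^3\to\sF$ such that
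$\Phi(x)$ is strictly positive for every $x$.
\end{thm}

Like Hiroshima and Matte, we deduce it from a theorem on the \emph{renormalized Nelson operator in the
non-Fock representation}, denoted $\HV$ and defined in Subsection~\ref{ssecren}. This operator has the
same $E$ and $\Sigma$ as $H$. Under the infrared condition the two are unitarily equivalent. The next two
statements are \cite[Thms.~1.7 and~1.5]{HM}.

\begin{thm}[Ground States in the Non-Fock Representation]\label{thmnonFock}
Suppose only that $\Sigma>E$. Then the conclusions of Theorem~\ref{thmFock} hold for $\HV$.
\end{thm}

\begin{thm}[Absence of Ground States]\label{thmabs}
Let $\mu=0$ and $g^2\int_{|k|\le1}\eta^2|k|^{-3}\dd k=\infty$. Then $H$ has no eigenvector with
eigenvalue $E$.
\end{thm}

\begin{proof}
Theorems~\ref{thmFock} and~\ref{thmnonFock} are proved at the end of Section~\ref{secpos}; their
existence part is Theorem~\ref{thmexist}. Theorem~\ref{thmabs} is proved in Section~\ref{secabs}.
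\end{proof}

The existence proof in \cite{HM} starts with massive bosons and a particle in a bounded region, where a
hypercontractivity bound is derived from a Feynman--Kac formula. Four successive limits then remove the
mass, an infrared cutoff, the bounded region, and the ultraviolet cutoff. They rely on a compactness
criterion in Fock space in the tradition of \cite{GLL}, which is verified by means of exponential
localization estimates and a pull-through formula with counter terms.

We replace all of this by two inequalities for normalized vectors. Let $\fh$ be the form of $\HV$, and let
$E_s\ge E$ be its infimum over states without bosons of momentum $|k|\le s$. The first inequality reads
\begin{equation}\label{intro1}
\fh[\Psi]\ge E_s-2\pi g^2s^2+\frac12\int_{|k|\le s}\omega(k)\|a(k)\Psi\|^2\dd k,\qquad 0<s\le1.
\end{equation}
It follows by completing a square. Since its error term is quadratic in $s$, integration against
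$s^{-2}\dd s$ shows that near-minimizers for $E_\ve$ have a boson number bounded uniformly in $\ve$.
The second inequality is
\begin{equation}\label{intro2}
\SP{F}{\,|\Theta|\,}\ge\exp\big(-\SP{\Theta}{(N+\tfrac12(-\Delta+x^2-3))\Theta}\big),
\end{equation}
where $N$ is the number operator and $F$ is a Gaussian in $x$ times the vacuum. It follows from the
logarithmic Sobolev inequality and Jensen's inequality, and it keeps the weak limit away from zero.

Several ingredients have a history.
\begin{enumerate}
\item[$\bullet$] Turning a number bound into an overlap with the vacuum is the strategy of \cite{BFS}.
Hirokawa, Hiroshima, and Spohn \cite{HHS} applied it to $\HV$. There the boson number must be small,
which requires weak coupling.
\item[$\bullet$] Spohn \cite{Spohn} used positivity and path integrals to bound such an overlap at arbitrary
coupling, with an ultraviolet cutoff. Recent work on spin boson models in this spirit is due to Hinrichs
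and Polzer \cite{HP} and, without cutoff, to Fr\"ohlich and Hinrichs \cite{FH}.
\item[$\bullet$] That positivity and hypercontractivity produce ground states is Gross' idea \cite{Gross72}.
Cipriani \cite{Cipriani} argues directly from a logarithmic Sobolev inequality. These criteria ask for an
inequality satisfied by the Hamiltonian itself. We only use Gross' inequality for the number operator
\cite{Gross75}, along one special minimizing sequence.
\item[$\bullet$] Comparing energies at different infrared cutoffs by factorizing Fock space is familiar from
multiscale analysis; see, e.g., \cite{Pizzo}. The uniqueness proof is the usual irreducibility argument for local
forms; compare \cite[Ch.~2]{Ouhabaz}. The last step in Section~\ref{secabs} adapts
\cite[Lem.~2.6]{DG}.
\end{enumerate}
What appears to be new is the variational number bound drawn from \eqref{intro1} and its combination with
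\eqref{intro2}.

Existence, uniqueness, strict positivity almost everywhere, and absence are proved here from textbook facts
and Gross' logarithmic Sobolev inequality. The renormalization estimates are included. Only the assertion
about the eigenvector at \emph{every} point $x$ uses the Feynman--Kac formula of Matte and M{\o}ller
\cite{MM}, as it does in \cite{HM}. No result of \cite{HM} is used. Its further theorems, on decay, dependence
on parameters, and path measures, are not treated here.

\subsection*{Organization of the Article}
\begin{enumerate}
\item[$\bullet$] Section~\ref{secdefs} sets up the quadratic forms.
\item[$\bullet$] Section~\ref{secGS} contains the existence proof.
\item[$\bullet$] Sections~\ref{secpos} and~\ref{secabs} deal with positivity and absence, respectively.
\item[$\bullet$] Appendix~\ref{app} supplies Nelson's estimates.
\end{enumerate}

\section{Definitions and Preliminary Results}\label{secdefs}

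\noindent
Everything in this section is known. We collect facts on Fock space in Subsection~\ref{ssecFock} and
describe $H$ and $\HV$ by quadratic forms in Subsection~\ref{ssecren}. The letter $c$ denotes positive
constants whose values may change.

\subsection{Fock Space and its Schr\"odinger Representation}\label{ssecFock}

\noindent
Let $\Omega$ be the vacuum and $a(k)$ the pointwise annihilation operator. Then
$a(f)=\int\bar f(k)a(k)\dd k$, $\ad(f)=a(f)^*$, and $\vp(f)$ is the closure of $a(f)+\ad(f)$. For measurable
$\varkappa\ge0$ we have $\|\dG(\varkappa)^{1/2}\psi\|^2=\int\varkappa(k)\|a(k)\psi\|^2\dd k$, and
$N:=\dG(1)$. Moreover,
\begin{equation}\label{rb}
\|a(f)\psi\|\le\|\omega^{-1/2}f\|\,\|\dG(\omega)^{1/2}\psi\|,\qquad
\|\ad(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2.
\end{equation}
The unitary Weyl operator $\sW(f)=e^{\ad(f)-a(f)}$ depends strongly continuously on $f\in L^2(\RR^3)$.
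If also $\omega^{1/2}f\in L^2(\RR^3)$, then it preserves the form domain of $\dG(\omega)$, and there
\begin{equation}\label{shift}
a(k)\sW(f)=\sW(f)(a(k)+f(k)).
\end{equation}

Let $\fr:=\{f\in L^2(\RR^3):\overline{f(k)}=f(-k)\}$. In the Schr\"odinger representation
$\sF=L^2(\cQ,\nu)$, the measure $\nu$ is a probability measure, $\Omega=1$, and the $\vp(f)$ with
$f\in\fr$ act by multiplication with jointly Gaussian centered random variables of variance $\|f\|^2$; see
\cite[Ch.~I]{Simon}. We use three standard properties of it.
\begin{enumerate}
\item[(Q1)] For normalized $f\in\fr$, the operator $a(f)$ is the weak partial derivative with respect to the
Gaussian coordinate $\vp(f)$.
\item[(Q2)] For $f\in\fr$, the operator $\sW(f)$ is a translation followed by multiplication with a strictly
positive function. It commutes with taking moduli and preserves strict positivity.
\item[(Q3)] The semigroup $e^{-t\dG(\omega)}$ preserves positivity. Hence
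$\|\dG(\omega)^{1/2}|\psi|\|\le\|\dG(\omega)^{1/2}\psi\|$ by the Beurling--Deny criterion
\cite[Thm.~XIII.50]{RS}.
\end{enumerate}

\subsection{Gross Transformation and Renormalization}\label{ssecren}

\noindent
All forms below are defined on the space $\sD$ of those $\Psi\in L^2(\RR^3,\sF)$ for which
\[
\fq[\Psi]:=\tfrac12\|\nabla\Psi\|^2+\|V_+^{1/2}\Psi\|^2+\|\dG(\omega)^{1/2}\Psi\|^2+\|\Psi\|^2<\infty.
\]
Let $\ff$ be the form of $-\frac12\Delta+V+\dG(\omega)$. For $0\le K\le\Lambda<\infty$, write
$p:=-i\nabla$ and $A:=a(e_xk\beta_{K,\Lambda})$, both with three components, and set
\begin{align*}
\fl_K[\Psi]&:=\SP{\Psi}{\vp(e_xv_{0,K})\Psi}+\|\Psi\|^2\int_{|k|\le K}v\beta\,\dd k,\\
\fw_{K,\Lambda}[\Psi]&:=2\Re\SP{p\Psi}{A\Psi}+\|A\Psi\|^2+\Re\SP{A^*\Psi}{A\Psi},\\
\fh_{K,\Lambda}&:=\ff+\fl_K+\fw_{K,\Lambda}.
\end{align*}
Then $\fh_{\Lambda,\Lambda}$ is the form of $H_\Lambda$. The Gross transformation is the unitary operator
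\[
(G_{K,L}\Psi)(x):=\sW(e_x\beta_{K,L})\Psi(x),\qquad 0<K\le L\le\infty.
\]
Under the infrared condition of Theorem~\ref{thmFock} we have $\beta\in L^2(\RR^3)$, and $K=0$ is
allowed too. Note that $e_x\beta_{K,L}$ and $e_xv_{0,\Lambda}$ lie in $\fr$. For forms on $\sD$ we write
$\mathfrak{a}_n\to\mathfrak{a}$ if $|\mathfrak{a}_n-\mathfrak{a}|\le\delta_n\fq$ with numbers
$\delta_n\to0$.

\begin{prop}\label{propren}
\begin{enumerate}
\item[{\rm(1)}] For each $K\ge0$ there is a form $\fw_{K,\infty}$ with
$\fw_{K,\Lambda}\to\fw_{K,\infty}$ as $\Lambda\to\infty$. The forms $\fh_K:=\fh_{K,\infty}:=\ff+\fl_K+\fw_{K,\infty}$
satisfy $\fh_K\to\fh:=\fh_0$ as $K\downarrow0$.
\item[{\rm(2)}] Let $0<K\le L\le\Lambda\le\infty$ with $L$ finite. Then $G_{K,L}\sD=\sD$ and
\begin{equation}\label{Gross}
\fh_{L,\Lambda}[G_{K,L}^*\Psi]=\fh_{K,\Lambda}[\Psi],\qquad\Psi\in\sD.
\end{equation}
\item[{\rm(3)}] $c^{-1}\fq[\Psi]-c\|\Psi\|^2\le\fh_K[\Psi]\le c\,\fq[\Psi]$ for all $K\in[0,1]$ and $\Psi\in\sD$.
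\end{enumerate}
\end{prop}

\begin{proof}
See Appendix~\ref{app}. This is Nelson's renormalization \cite{Nelson,GW}; the lower bound for
$K=0$ and arbitrary $g$ first appeared in \cite{HM}.
\end{proof}

By (3), each $\fh_K$ with $K\in[0,1]$ is the closed form of a self-adjoint operator $\HV_K$. The non-Fock
operator is $\HV:=\HV_0$. The limits in (1) are limits in the norm resolvent sense for the associated
operators \cite[Thm.~VIII.25]{RS}. Letting $L=\Lambda\to\infty$ in \eqref{Gross}, and using the strong
convergence $G_{K,\Lambda}\to G_{K,\infty}$, we identify the limit of \eqref{HLambda} as
\begin{equation}\label{defH}
H=G_{K,\infty}^*\HV_KG_{K,\infty},\qquad 0<K\le1.
\end{equation}
Under the infrared condition we may let $K\downarrow0$, so that \eqref{defH} also holds for $K=0$.

Gross transformations act pointwise in $x$. Hence \eqref{defH} gives, for $0<K\le1$,
\begin{equation}\label{ESigma}
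\begin{split}
E&=\inf\{\fh_K[\Psi]:\Psi\in\sD,\ \|\Psi\|=1\},\\
\Sigma_R&=\inf\{\fh_K[\Psi]:\Psi\in\sD,\ \|\Psi\|=1,\ \Psi=0\text{ on }\{|x|\le R\}\}.
\end{split}
\end{equation}
By (1) and (3) these formulas persist at $K=0$, with or without the infrared condition.

\begin{rem}
In \cite{HM} the threshold is defined through Dirichlet realizations on $\{|x|>R\}$. This amounts to taking
the second infimum in \eqref{ESigma} over the $\fq$-closure of the vectors with compact support in
$\{|x|>R\}$. The resulting number lies between $\Sigma_R$ and $\Sigma_{R+1}$, so both definitions yield the
same $\Sigma$.
\end{rem}

\begin{lem}\label{lemprops}
Let $\Psi\in\sD$, and let $\chi_0,\chi_1$ be smooth real functions on $\RR^3$ with bounded gradients and
$\chi_0^2+\chi_1^2=1$. Then $|\Psi|$ and $\chi_j\Psi$ belong to $\sD$, and
\begin{align}
\fh[|\Psi|]&\le\fh[\Psi],\label{modulus}\\
\fh[\Psi]&=\sum_{j=0,1}\Big(\fh[\chi_j\Psi]-\tfrac12\||\nabla\chi_j|\Psi\|^2\Big).\label{IMS}
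\end{align}
\end{lem}

\begin{proof}
Consider first $\fh_{\Lambda,\Lambda}$ in place of $\fh$. Then \eqref{IMS} is the usual IMS formula.
The bound \eqref{modulus} follows from $\|\nabla|\Psi|\|\le\|\nabla\Psi\|$ and (Q3), since the remaining terms
in \eqref{HLambda} are multiplication operators on $\RR^3\times\cQ$. Both statements pass to
$\fh_{K,\Lambda}$ with $K>0$ by \eqref{Gross} and (Q2). Now let $\Lambda\to\infty$ and then $K\downarrow0$.
\end{proof}

\section{Existence of Ground States}\label{secGS}

\noindent
We prove \eqref{intro1} in Subsection~\ref{ssecsoft} and \eqref{intro2} in Subsection~\ref{ssecoverlap}.
The binding condition enters only in Subsection~\ref{ssecexist}, where the two are combined.

\subsection{The Energy of Soft Bosons}\label{ssecsoft}

\noindent
For $0<s\le1$, let $\sD_s$ consist of all $\Psi\in\sD$ with $a(k)\Psi=0$ for a.e.\ $|k|\le s$. Put
\[
E_s:=\inf\{\fh[\Psi]:\Psi\in\sD_s,\ \|\Psi\|=1\},\qquad\kappa:=\pi g^2.
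\]
Clearly, $E_s$ is non-decreasing in $s$ and $E_s\ge E$.

\begin{prop}\label{propsoft}
For $0<s\le1$ and all normalized $\Psi\in\sD$,
\begin{align}
\fh_s[\Psi]&\ge E_s-\kappa s^2
+\int_{|k|\le s}\omega\,\Big\|\Big(a(k)+e^{-ik\cdot x}\frac{v}{\omega}\Big)\Psi\Big\|^2\dd k,\label{soft1}\\
\fh[\Psi]&\ge E_s-2\kappa s^2+\frac12\int_{|k|\le s}\omega\,\|a(k)\Psi\|^2\dd k.\label{soft2}
\end{align}
\end{prop}

\begin{proof}
Factorize $\sF=\sF_>\otimes\sF_\le$ according to the modes $|k|>s$ and $|k|\le s$. The form
\[
\fu[\Psi]:=\ff[\Psi]+\fw_{s,\infty}[\Psi]-\int_{|k|\le s}\omega\,\|a(k)\Psi\|^2\dd k
\]
acts trivially on $\sF_\le$. That is, if $\Psi=\sum_j\Psi_j\otimes\phi_j$ with an orthonormal basis $(\phi_j)$
of $\sF_\le$, then $\Psi_j\otimes\Omega\in\sD_s$ and $\fu[\Psi]=\sum_j\fu[\Psi_j\otimes\Omega]$. (For
$\fw_{s,\Lambda}$ this is Parseval's identity. It survives the limit $\Lambda\to\infty$ because
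$\sum_j\fq[\Psi_j\otimes\Omega]\le\fq[\Psi]$.) Since $\fw_{0,\Lambda}$ is normally ordered, it agrees with
$\fw_{s,\Lambda}$ on $\sD_s$. Hence $\fu=\fh$ on $\sD_s$, and therefore
\[
\fu[\Psi]\ge E_s\sum_j\|\Psi_j\|^2=E_s.
\]
Next, put $\gamma:=v/\omega-\beta=vk^2/(\omega(2\omega+k^2))$. Then
$\omega\gamma^2\le v\gamma\le v^2/2\le g^2/(2|k|)$, whence
\begin{equation}\label{gamma}
\int_{|k|\le s}\omega\gamma^2\,\dd k\le\int_{|k|\le s}v\gamma\,\dd k\le\kappa s^2.
\end{equation}
Completing the square, we find
\begin{align*}
\fh_s[\Psi]-\fu[\Psi]
&=\int_{|k|\le s}\Big(\omega\|a(k)\Psi\|^2+2\Re\SP{e^{-ik\cdot x}v\Psi}{a(k)\Psi}+v\beta\Big)\dd k\\
&=\int_{|k|\le s}\Big(\omega\,\Big\|\Big(a(k)+e^{-ik\cdot x}\frac{v}{\omega}\Big)\Psi\Big\|^2-v\gamma\Big)\dd k.
\end{align*}
This proves \eqref{soft1}.

Now let $0<K<s$ and apply \eqref{soft1} to $G_{K,s}^*\Psi$. By \eqref{Gross} the left hand side becomes
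$\fh_K[\Psi]$. By \eqref{shift} the integrand becomes, for $K<|k|\le s$,
\[
\omega\|(a(k)+e^{-ik\cdot x}\gamma)\Psi\|^2\ge\tfrac12\omega\|a(k)\Psi\|^2-\omega\gamma^2.
\]
We discard the non-negative contribution of $|k|\le K$, use \eqref{gamma}, and let $K\downarrow0$ to
obtain \eqref{soft2}.
\end{proof}

Energy bounds of this kind control the number of bosons. For $0<|k|\le1$ we have
$1\le\omega/|k|=\omega\,(1+\int_{|k|}^1s^{-2}\dd s)$. So, for measurable $n\ge0$, Tonelli's theorem shows that
\begin{equation}\label{layer}
\int_{|k|\le s}\omega\,n\,\dd k\le Cs^2\ \text{ for all }s\in(0,1]
\qquad\Longrightarrow\qquad\int_{|k|\le1}n\,\dd k\le2C.
\end{equation}

\begin{cor}\label{corseq}
There are normalized $\Psi_\ve\in\sD$, $\ve\in(0,1]$, such that
\[
\lim_{\ve\downarrow0}\fh[\Psi_\ve]=E,\qquad
\sup_{0<\ve\le1}\big(\fq[\Psi_\ve]+\|N^{1/2}\Psi_\ve\|^2\big)<\infty.
\]
\end{cor}

\begin{proof}
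Take any normalized $\Psi_\ve\in\sD_\ve$ with $\fh[\Psi_\ve]\le E_\ve+\ve^2$. Minimizing over $\Psi$ in
\eqref{soft2} gives $E_\ve\le E+2\kappa\ve^2$. Thus $\fh[\Psi_\ve]\to E$, and $\fq[\Psi_\ve]$ is bounded by
Proposition~\ref{propren}(3). For $\ve\le s\le1$, the bound \eqref{soft2} and $E_\ve\le E_s$ imply
\[
\int_{|k|\le s}\omega\|a(k)\Psi_\ve\|^2\dd k\le2\ve^2+4\kappa s^2\le(2+4\kappa)s^2.
\]
For $s<\ve$ the integral vanishes. By \eqref{layer}, and since $\omega\ge1$ for $|k|>1$, we conclude that
$\|N^{1/2}\Psi_\ve\|^2\le4+8\kappa+\fq[\Psi_\ve]$.
\end{proof}

\subsection{Overlap with a Gaussian}\label{ssecoverlap}

\noindent
Let $\rho$ be a centered Gaussian probability measure in finitely or countably many variables, and let
$\mathcal{N}$ be the number (Ornstein--Uhlenbeck) operator in $L^2(\rho)$. Gross' logarithmic Sobolev
inequality \cite{Gross75} states that every normalized $u$ in the form domain of $\mathcal N$ obeys
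\begin{equation}\label{LSI}
\int|u|^2\ln|u|\,\dd\rho\le\|\mathcal{N}^{1/2}u\|^2.
\end{equation}
We apply it with the particle coordinates counted as three additional Gaussian variables. Put
\[
F(x):=\pi^{-3/4}e^{-x^2/2}\,\Omega,\qquad
\fn[\Theta]:=\tfrac12\big(\|\nabla\Theta\|^2+\||x|\Theta\|^2-3\|\Theta\|^2\big)+\|N^{1/2}\Theta\|^2.
\]

\begin{lem}\label{lemoverlap}
If $\|\Theta\|=1$ and $\fn[\Theta]<\infty$, then $\SP{F}{\,|\Theta|\,}\ge e^{-\fn[\Theta]}$.
\end{lem}

\begin{proof}
The measure $\dd\rho:=F^2\dd x\,\dd\nu$ is Gaussian. The unitary map $\Theta\mapsto u:=\Theta/F$ onto
$L^2(\rho)$ turns $\frac12(-\Delta+x^2-3)+N$ into $\mathcal{N}$. Jensen's inequality for the probability
measure $|u|^2\dd\rho$ and \eqref{LSI} give
\[
\SP{F}{\,|\Theta|\,}=\int_{\{u\ne0\}}e^{-\ln|u|}\,|u|^2\dd\rho
\ge\exp\Big(-\int|u|^2\ln|u|\,\dd\rho\Big)\ge e^{-\fn[\Theta]}.\qedhere
\]
\end{proof}

\subsection{Construction of a Ground State}\label{ssecexist}

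\begin{thm}\label{thmexist}
If $\Sigma>E$, then $\HV\Phi=E\Phi$ for some non-zero $\Phi\ge0$.
\end{thm}

\begin{proof}
Choose $\chi_0,\chi_1\ge0$ as in Lemma~\ref{lemprops} with $\chi_1=0$ on $\{|x|\le R\}$, $\chi_0=0$ on
$\{|x|\ge2R\}$, and $|\nabla\chi_j|\le c/R$. Since $\Sigma_R$ increases to $\Sigma$, we can fix $R$ so large that
$\delta:=\Sigma_R-E>0$ and $|\nabla\chi_0|^2+|\nabla\chi_1|^2\le\delta/2$. For the vectors of
Corollary~\ref{corseq}, the formulas \eqref{ESigma} and \eqref{IMS} yield
\[
\fh[\Psi_\ve]\ge E+\delta\|\chi_1\Psi_\ve\|^2-\delta/4.
\]
Hence $\|\chi_0\Psi_\ve\|^2\ge1/2$ for small $\ve$. The normalized vectors
$\Theta_\ve:=\chi_0\Psi_\ve/\|\chi_0\Psi_\ve\|$ vanish for $|x|\ge2R$, so Corollary~\ref{corseq} shows
that $\fn[\Theta_\ve]\le M$ with $M$ independent of $\ve$. By Lemma~\ref{lemoverlap},
\[
\SP{F}{\,|\Psi_\ve|\,}\ge2^{-1/2}\SP{F}{\,|\Theta_\ve|\,}\ge2^{-1/2}e^{-M}.
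\]
Along some sequence $\ve\downarrow0$, the unit vectors $|\Psi_\ve|$ therefore converge weakly to a non-zero
$\Phi\ge0$. By \eqref{modulus},
\[
\|(\HV-E)^{1/2}|\Psi_\ve|\|^2\le\fh[\Psi_\ve]-E\longrightarrow0.
\]
Since the graph of $(\HV-E)^{1/2}$ is weakly closed, $(\HV-E)^{1/2}\Phi=0$.
\end{proof}

\section{Uniqueness and Positivity}\label{secpos}

\subsection{Positivity Almost Everywhere}

\noindent
The next proof uses only \eqref{modulus} and the fact that $\HV$ has the same form domain as the free
Hamiltonian.

\begin{prop}\label{propunique}
If $E$ is an eigenvalue of $\HV$, then its eigenspace is spanned by a vector that is strictly positive a.e.\ on
$\RR^3\times\cQ$.
\end{prop}

\begin{proof}
By \eqref{modulus} and the Beurling--Deny criterion, $e^{-\HV}$ preserves positivity. Let $\Phi\ge0$ be a
ground state and $Z:=\{\Phi=0\}$. If $\Psi\ge0$ vanishes outside $Z$, then
$\SP{\Phi}{e^{-\HV}\Psi}=e^{-E}\SP{\Phi}{\Psi}=0$, so $e^{-\HV}\Psi$ vanishes outside $Z$ as well. Thus
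$L^2(Z)$ is invariant under the self-adjoint operator $e^{-\HV}$. It follows that $1_Z$ commutes with $\HV$ and
preserves its form domain $\sD$.

In particular, $\chi1_Z\in\sD$ for all $\chi\in C_0^\infty(\RR^3)$. By \eqref{rb} and (Q1), the function $1_Z$
then has weak derivatives, square-integrable locally in $x$, with respect to each $x_j$ and to each coordinate
$\vp(f)$ with normalized $f\in\fr$ and $\omega^{-1/2}f\in L^2(\RR^3)$. So it has a version that is absolutely
continuous on almost every line in the given direction. As it takes only the values $0$ and $1$, all these
derivatives vanish. Hence $\nabla1_Z=0$ and $a(f)1_Z=0$ for a total set of $f$, which means that $1_Z$ is
constant. Since $\Phi\ne0$, the set $Z$ is null.

The eigenspace is spanned by real vectors, because $e^{-\HV}$ is real. If $\Phi$ is a real ground state, then so is
$|\Phi|$ by \eqref{modulus}. The non-negative vectors $|\Phi|\pm\Phi$ lie in the eigenspace and their product
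is zero. By the above, one of them vanishes and the other is strictly positive. Thus every real ground state
has a strict sign, and no two of them are orthogonal.
\end{proof}

\subsection{The Continuous Representative}

\noindent
Let $B$ be a three-dimensional Brownian motion and $Y_x:=\exp(-\int_0^1V(x+B_t)\dd t)$. Let $\Gamma(e_x)$
be the second quantization of multiplication with $e_x$. It is unitary and strongly continuous in $x$. Since
$e_x\fr=\fr$, it preserves positivity and strict positivity. We quote two published results. This is the only place
where the Kato conditions are needed in full.
\begin{enumerate}
\item[(F1)] $Y_x>0$ a.s., and $x\mapsto Y_x\in L^4(\PP)$ is continuous. Indeed, $Y_x$ is the
$L^4(\PP)$-limit, locally uniformly in $x$, of the same expression for bounded continuous potentials
\cite[Prop.~2.3 and Lem.~C.6]{BHL}.
\item[(F2)] (Matte and M{\o}ller \cite[\S\S5--8]{MM}.) Let $T$ be $e^{-H}$ or $e^{-\HV}$. There is a random bounded
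operator $X$ on $\sF$ with $\EE[\|X\|^4]<\infty$, all of whose realizations are positivity improving, such
that for every $\Psi\in L^2(\RR^3,\sF)$,
\begin{equation}\label{FK}
(T\Psi)(x)=\EE\big[Y_x\,\Gamma(e_x)X\Gamma(e_x)^*\,\Psi(x+B_1)\big],\qquad\text{a.e. }x.
\end{equation}
\end{enumerate}
Here $X$ is the adjoint of the Feynman--Kac integrand of \cite{MM} for $t=1$, $x=0$, and $V=0$. For one particle
and $V=0$, that integrand depends on $x$ only through factors $e_x$ in the arguments of creation and
annihilation operators. This is expressed by the conjugation in \eqref{FK}.

\begin{proof}[Proof of Theorems~\ref{thmFock} and~\ref{thmnonFock}]
By Theorem~\ref{thmexist} and Proposition~\ref{propunique}, $E$ is a simple eigenvalue of $\HV$ with an a.e.\
strictly positive eigenvector. Under the infrared condition the same holds for $H$, by (Q2) and \eqref{defH}
with $K=0$.

In either case call the eigenvector $\Phi$. Since $\Phi=e^ET\Phi$, the right hand side of \eqref{FK} with
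$\Psi=e^E\Phi$ is a representative of $\Phi$ defined for every $x$. It is strictly positive for every $x$, because
the integrand is a.s.\ strictly positive. The map $x\mapsto\Phi(x+B_1)\in L^2(\PP;\sF)$ is continuous, as $B_1$
has a bounded density and translations are continuous in $L^2(\RR^3,\sF)$. H\"older's inequality with
exponents $4,4,2$, together with (F1), the strong continuity of $\Gamma(e_x)$, and dominated convergence,
now shows that this representative is continuous.
\end{proof}

\section{Absence of Ground States}\label{secabs}

\noindent
The bound \eqref{soft1} forces the soft bosons in any ground state of $H$ to be close to the coherent
configuration $-e_xv/\omega$. In the infrared singular case no vector in Fock space has this property.

\begin{proof}[Proof of Theorem~\ref{thmabs}]
Suppose that $H\Phi=E\Phi$ with $\|\Phi\|=1$, and let $0<s\le1$. By \eqref{defH}, we have
$G_{s,\infty}\Phi\in\sD$ and $\fh_s[G_{s,\infty}\Phi]=E\le E_s$. Since $G_{s,\infty}$ commutes with $a(k)$ for
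$|k|\le s$, the bound \eqref{soft1} gives $\int_{|k|\le s}\omega\,n\,\dd k\le\kappa s^2$, where
\[
n(k):=\Big\|\Big(a(k)+e^{-ik\cdot x}\frac{v(k)}{\omega(k)}\Big)\Phi\Big\|^2.
\]
Hence $\int_{|k|\le1}n\,\dd k\le2\kappa$ by \eqref{layer}. For $u:=(v/\omega)_{K,1}$ with $0<K<1$, the
Cauchy--Schwarz inequality then yields
\[
\|a(u)\Phi+\SP{u}{e_xu}\Phi\|\le\sqrt{2\kappa}\,\|u\|.
\]
Let $\Theta$ be a normalized vector with at most $m$ bosons. Then $\|\ad(u)\Theta\|\le\sqrt{m+1}\,\|u\|$, so that
\begin{equation}\label{abs}
\big|\SP{\Theta}{\theta_K\Phi}\big|\le\frac{\sqrt{2\kappa}+\sqrt{m+1}}{\|u\|},\qquad
\theta_K(x):=\frac{\SP{u}{e_xu}}{\|u\|^2}.
\end{equation}
By assumption, $\|u\|\to\infty$ as $K\downarrow0$. Moreover, $|\theta_K|\le1$ and
\[
|\theta_K(x)-1|\le\frac{|x|}{\|u\|^2}\int|k|u^2\,\dd k\le\frac{4\pi g^2|x|}{\|u\|^2}\longrightarrow0.
\]
Dominated convergence in \eqref{abs} gives $\SP{\Theta}{\Phi}=0$. The vectors $\Theta$ form a total set, so
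$\Phi=0$, a contradiction.
\end{proof}

\appendix

\section{Nelson's Estimates}\label{app}

\noindent
To keep the article self-contained we prove Proposition~\ref{propren}, following \cite{Nelson} and its
massless version in \cite{GW,HHS}. Put
\[
\|f\|_*^2:=\int\big(|k|^{-1}+|k|^{-1/2}\big)|f(k)|^2\dd k.
\]
Since $k^2\beta^2\le g^2|k|^{-1}(1+|k|/2)^{-2}$, we have $\|k\beta\|_*<\infty$.

\begin{lem}\label{lemNelson}
For $f,h\in L^2(\RR^3)$ with finite norms $\|\cdot\|_*$ and $\psi$ in the form domain of $\dG(\omega)$,
\[
|\SP{\ad(f)\psi}{a(h)\psi}|\le c\|f\|_*\|h\|_*\|(1+\dG(\omega))^{1/2}\psi\|^2.
\]
\end{lem}

\begin{proof}
By \eqref{rb} we may assume that $\psi$ has finitely many bosons. The scalar product then equals
$\SP{\psi}{a(f)a(h)\psi}$ and is symmetric in $f$ and $h$. If $f$ is supported in $\{|k|\le1\}$, then
$\|f\|\le\|f\|_*$ and \eqref{rb} gives the claim. After splitting $f$ and $h$, it remains to treat the case
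where both are supported in $\{|k|>1\}$.

Put $S:=1+\dG(1_{\{|k|>1\}})\le1+\dG(\omega)$. Then
$\int_{|k|>1}\|S^{-1/2}a(k)\phi\|^2\dd k\le\|\phi\|^2$ for all $\phi$. The Cauchy--Schwarz inequality, the
bound $2\sqrt{|k||l|}\le\omega(k)+\omega(l)$, and the symmetry in $k$ and $l$ imply
\begin{align*}
\|S^{-1/2}a(f)a(h)\psi\|^2
&\le\|f\|_*^2\|h\|_*^2\iint_{|k|,|l|>1}\omega(l)\|S^{-1/2}a(k)a(l)\psi\|^2\dd k\,\dd l\\
&\le\|f\|_*^2\|h\|_*^2\|\dG(\omega)^{1/2}\psi\|^2.
\end{align*}
Pairing with $S^{1/2}\psi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propren}]
(1) The first term of $\fw_{K,\Lambda}$ is real linear in $k\beta_{K,\Lambda}$, and the other two come from real
bilinear expressions. Applying \eqref{rb} and Lemma~\ref{lemNelson} pointwise in $x$, we obtain
\begin{equation}\label{wdiff}
|\fw_{K,\Lambda}-\fw_{K',\Lambda'}|\le c\,\|k(\beta_{K,\Lambda}-\beta_{K',\Lambda'})\|_*\,\fq.
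\end{equation}
So $\fw_{K,\infty}$ exists, and \eqref{wdiff} extends to infinite $\Lambda$ and $\Lambda'$. With
$b_K^2:=\int_{|k|\le K}v^2\omega^{-1}\dd k\le4\pi g^2K$, we also have
\begin{equation}\label{lbound}
|\fl_K[\Psi]|\le2b_K\|\dG(\omega)^{1/2}\Psi\|\|\Psi\|+b_K^2\|\Psi\|^2.
\end{equation}
These two bounds prove (1) and the upper bound in (3).

(2) Let $0<K\le L<\infty$, $b:=\beta_{K,L}$, $G:=G_{K,L}$, and $A:=a(e_xkb)$. From \eqref{shift}, and by
differentiating $\sW(-e_xb)$ with respect to $x$, we get
\begin{equation}\label{conj}
a(k)G^*=G^*(a(k)-e^{-ik\cdot x}b(k)),\qquad pG^*=G^*(p+A+A^*).
\end{equation}
No constant appears in the second formula because $b$ is even. The same formulas hold for $G$ with $-b$ in
place of $b$. The functions $\omega^{1/2}\beta$, $k\beta$, and $\omega^{-1/2}k\beta$ are square-integrable on
$\{|k|\le L\}$. Hence \eqref{rb} and \eqref{conj} show that $G\sD=\sD$ and
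\begin{equation}\label{qG}
\fq[G_{K,L}\Psi]\le c_L\,\fq[\Psi],\qquad\text{with $c_L$ independent of $K\in(0,L]$.}
\end{equation}
Furthermore, $p\cdot A-A\cdot p=a(e_xk^2b)$ and $A\cdot A^*-A^*\cdot A=\int k^2b^2\,\dd k$. As forms on $\sD$, we thus have
\begin{align*}
G\,\tfrac12p^2\,G^*&=\tfrac12p^2+\fw_{K,L}-\tfrac12\vp(e_xk^2b)+\tfrac12\textstyle\int k^2b^2\,\dd k,\\
G\,\dG(\omega)\,G^*&=\dG(\omega)-\vp(e_x\omega b)+\textstyle\int\omega b^2\,\dd k,\\
G\,\vp(e_xv_{0,L})\,G^*&=\vp(e_xv_{0,L})-2\textstyle\int vb\,\dd k.
\end{align*}
Adding these and using $(\omega+k^2/2)b=v_{K,L}$ gives \eqref{Gross} for $\Lambda=L$. For finite
$\Lambda>L$ it follows from this case and $G_{L,\Lambda}^*G_{K,L}^*=G_{K,\Lambda}^*$. By (1) it extends to
$\Lambda=\infty$.

(3) By \eqref{wdiff} we can fix $L\ge1$ with $|\fw_{L,\infty}|\le\fq/4$. Both $V_-$ and, by \eqref{lbound},
$\fl_L$ are infinitesimally $\fq$-bounded. Hence $\fh_L[\Psi]\ge\frac12\fq[\Psi]-c\|\Psi\|^2$. For $0<K\le1$,
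the relations \eqref{Gross} and \eqref{qG} now give
\[
\fh_K[\Psi]=\fh_L[G_{K,L}^*\Psi]\ge\frac{1}{2c_L}\fq[\Psi]-c\|\Psi\|^2.
\]
The case $K=0$ follows from (1).
\end{proof}

\end{document}
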